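\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\chib}{\chi_{\mathrm{big}}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\In}{\operatorname{In}}

\begin{document}

\title{Coloring hypergraphs defined by pseudo-disks\\ with many colors in every large hyperedge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many colors are needed to color a planar point set so that every disk with sufficiently many points contains $k$ different colors? For $k=2$ the answer is known to be four, and it drops to three if only the disks containing a fixed point are considered. We answer the question for every $k$: the two numbers are exactly $3k-2$ and $2k-1$. The upper bounds hold for arbitrary pseudo-disks and for stabbed pseudo-disks, respectively, and even for list colorings. They apply to every region with at least $Ck\log^3k$ points, where $C$ is an absolute constant, and this threshold is optimal up to a polylogarithmic factor. The proof is combinatorial and does not use the Four Color Theorem.
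\end{abstract}

\section{Introduction}

Let $\HH$ be a family of finite hypergraphs and let $c,k$ be positive integers. We write $m(\HH,c,k)$ for the smallest $m$ such that each member of $\HH$ has a vertex coloring with $c$ colors in which every hyperedge with at least $m$ vertices receives at least $k$ distinct colors. The smallest $c$ for which this number is finite is denoted by $\chib(\HH,k)$. The case $k=2$ is that of proper colorings, and $\chib(\HH,2)$ is the parameter called $\chi_m$ in~\cite{AKP} and $\chib$ in~\cite{survey}. The case $c=k$ is that of \emph{polychromatic} colorings.

For a finite point set $S$ and a family of planar regions $\F$, let $H(S,\F)$ be the hypergraph on $S$ with hyperedges $F\cap S$, $F\in\F$. Colorings of such hypergraphs are closely tied to the decomposition of multiple coverings; see the survey~\cite{survey}. We are interested in \emph{pseudo-disks}, that is, Jordan regions whose boundaries pairwise meet at most twice (Definition~\ref{def:psdisk}). A family of regions is \emph{stabbed} if its members have a common point. We denote by $\F_\bigcirc$, $\F_{\mathrm{pd}}$ and $\F_\odot$ the families of hypergraphs defined by disks, by pseudo-disks and by stabbed pseudo-disks.

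Proper colorings of these families are well understood. Ackerman, Keszegh and P\'alv\"olgyi~\cite{AKP} proved that $\chib(\F_\odot,2)=3$, and in fact that $m(\F_\odot,3,2)=2$. Without a common point, four colors suffice by the Four Color Theorem, and Dam\'asdi and P\'alv\"olgyi~\cite{DP} showed that three do not, so $\chib(\F_\bigcirc,2)=\chib(\F_{\mathrm{pd}},2)=4$. They also showed that two colors are not enough for stabbed disks. In particular, one cannot hope to see \emph{all} the colors in every large disk, and it is natural to ask how many of them can be guaranteed.

Our main result gives the exact answer, both with and without a common point. Throughout, $\log$ is the base two logarithm.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every $k\ge2$, every finite point set $S$ and every family of pseudo-disks $\F$.
\begin{enumerate}
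\item[(a)] If $\F$ is stabbed, then $S$ has a coloring with $2k-1$ colors in which every member of $\F$ with at least $Ck\log^3k$ points of $S$ contains $k$ distinct colors.
\item[(b)] If $\F$ is arbitrary, then $S$ has such a coloring with $3k-2$ colors.
\end{enumerate}
Both statements remain true if each point must be colored from its own list of $2k-1$, respectively $3k-2$, colors. Moreover, both become false with one color fewer, even for disks and even if $Ck\log^3k$ is replaced by any other function of $k$.

In symbols, $\chib(\F_\odot,k)=2k-1$ and $\chib(\F_\bigcirc,k)=\chib(\F_{\mathrm{pd}},k)=3k-2$.
\end{thm}

Thus the values $3$ and $4$ found in~\cite{AKP,DP} are the first terms of two arithmetic progressions. The upper bounds are the new part; the lower bounds follow from~\cite{DP} by merging colors. The size threshold obviously has to be at least $k$, so it is optimal up to a factor $O(\log^3k)$. For $k=2$ our proof gives a large constant threshold, and so it does not recover the value $2$ from~\cite{AKP}.

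For a prescribed number of colors, the theorem reads as follows.

\begin{corollary}
For every $c\ge2$, any finite point set can be $c$-colored so that each disk with at least $Cc\log^3c$ of the points contains $\lceil c/3\rceil$ colors. If only the disks containing the origin are considered, then $\lceil c/2\rceil$ colors can be guaranteed. Neither number can be increased, whatever the threshold.
\end{corollary}

We also get a statement about coverings, by coloring the centers of the covering disks. Each covered point then sees $k$ colors, so any $k-1$ color classes may be discarded.

\begin{corollary}
Suppose that finitely many distinct unit disks cover every point of a planar set at least $Ck\log^3k$ times. Then the disks can be split into $3k-2$ classes so that any $2k-1$ of the classes together cover the set.
\end{corollary}

\paragraph{Hypergraphs with planar Delaunay-graphs.}
We derive the upper bounds from a theorem on abstract hypergraphs. Let $H=(V,E)$ be a hypergraph and let $U\subseteq V$. The sets $B\cap U$ with $B\in E$ are the \emph{traces} of $H$ on $U$. The traces of size two are the edges of the \emph{Delaunay-graph} of $U$.

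\begin{defi}\label{def:type}
\mbox{}
\begin{enumerate}
\item A hypergraph is of \emph{type~$1$} if the Delaunay-graph of every set of its vertices is outerplanar.
\item A hypergraph is of \emph{type~$2$} if the Delaunay-graph of every set of its vertices is planar and, for every vertex $b$, the hyperedges containing $b$ form a hypergraph of type~$1$.
\end{enumerate}
\end{defi}

We will see that stabbed pseudo-disks define hypergraphs of type~$1$, and that arbitrary pseudo-disks define hypergraphs of type~$2$.

\begin{thm}\label{thm:abstract}
There is an absolute constant $C$ with the following property. Let $s\in\{1,2\}$, $k\ge2$ and $m\ge Ck\log^3k$, and let $H$ be an $m$-uniform hypergraph of type~$s$. If every vertex has a list of $s(k-1)+k$ colors, then $H$ can be colored from the lists so that every hyperedge receives at least $k$ colors.
\end{thm}

Here is the idea of the proof. We delete the vertices one at a time, and call a remaining vertex \emph{heavy} as long as it has very many remaining neighbors. There is always a light vertex whose hyperedges meet the heavy vertices in at most $s$ chains of sets. When the vertices are colored in reverse order, each chain forbids at most $k-1$ colors. This takes care of hyperedges whose vertices are light at different times. The other $k$ colors in each list are used for vertices that are light at the same time. There the degrees are bounded, so probabilistic arguments apply.

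\paragraph{Further related work.}
Aloupis, Cardinal, Collette, Langerman and Smorodinsky~\cite{ACCLS} studied geometric colorings in which each hyperedge $B$, large or small, has $\min\{|B|,k\}$ colors; see also~\cite{CK,JKSY}. For points and pseudo-disks $O(k)$ colors suffice for this, by greedily coloring the graph of Lemma~\ref{lem:sparse} below. So the order of magnitude of $\chib$ was known, but we are not aware of an exact value for any of our three families and any $k\ge3$. Polychromatic colorings with a linear threshold exist for halfplanes~\cite{SY} and for stabbed unit disks~\cite{DP}. For pseudo-disks, Smorodinsky~\cite{Smo} recently obtained such colorings when \emph{pairs} of points are colored.

Several of our tools are borrowed. The counting is done by the sampling method of Clarkson and Shor~\cite{CS}. The distinction between heavy and light vertices is inspired by the light-edge arguments for defective graph colorings~\cite{EKKOS,OOW}. The random choice of centers in Section~\ref{sec:parts} resembles the random partitions of~\cite{CKR}, and a reduction to small local coloring problems also underlies~\cite{Smo}. The potential function in Section~\ref{sec:coloring} is in the style of Erd\H os and Selfridge~\cite{ES}.

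\paragraph{Outline.}
Section~\ref{sec:abstract} contains the proof of Theorem~\ref{thm:abstract}. The facts that we need about pseudo-disks are collected in Section~\ref{sec:psdisks}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}. Section~\ref{sec:conclusions} lists some open questions.

\section{Coloring hypergraphs of type $1$ and $2$}\label{sec:abstract}

Fix $s$, $k$, $m$ and $H=(V,E)$ as in Theorem~\ref{thm:abstract}, and let $n=|V|$. Let $G$ be the graph on $V$ in which two vertices are adjacent if some hyperedge contains both. Note that all Delaunay-graphs of $H$ are planar, for either value of $s$.

\subsection{Counting lemmas}

For $U\subseteq V$ and an integer $t\ge2$, let $G_t(U)$ be the graph on $U$ in which two vertices are adjacent if they lie in a common trace on $U$ of size at most $t$. Thus $G_2(U)$ is the Delaunay-graph of $U$, and $G_m(U)=G[U]$. The first lemma is standard (see, e.g.,~\cite{Smo}).

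\begin{lemma}\label{lem:sparse}
For every $U\subseteq V$, the graph $G_t(U)$ has at most $9t|U|$ edges, and $H$ has at most $(|U|+1)^4$ distinct traces on $U$.
\end{lemma}

\begin{proof}
Put each vertex of $U$ into a set $Y$ independently with probability $p=1/t$. An edge of $G_t(U)$ is an edge of $G_2(Y)$ with probability at least $p^2(1-p)^{t-2}\ge p^2/e$. By planarity, the expected number of edges of $G_2(Y)$ is at most $3p|U|$. Hence $G_t(U)$ has at most $3et|U|\le9t|U|$ edges.

No five vertices are shattered, as their Delaunay-graph would be $K_5$. The second claim therefore follows from the Sauer--Shelah lemma.
\end{proof}

For $W\subseteq V$ and $v\in V\setminus W$ let
\[
\T(v,W)=\{B\cap W : v\in B\in E\}.
\]
We call $v$ \emph{bad for $W$} if $\T(v,W)$ has $s+1$ members that are pairwise incomparable under inclusion. If $v$ is not bad, then $\T(v,W)$ is a union of at most $s$ chains, by Dilworth's theorem.

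\begin{lemma}\label{lem:bad}
For every $W\subseteq V$, at most $311m^3|W|$ vertices are bad for $W$.
\end{lemma}

\begin{proof}
Suppose that in a planar graph $x\ge1$ vertices outside a set $A$ each have at least three neighbors in $A$. The edge bound for bipartite planar graphs gives $3x\le2(x+|A|)-4$, so $x\le2|A|-4$. An outerplanar graph stays planar when a vertex adjacent to all others is added. Hence in an outerplanar graph at most $2|A|$ vertices outside $A$ have two or more neighbors in $A$.

Below, $Y$ contains each vertex of $V$ independently with probability $p=1/m$. Recall that $(1-p)^{m-1}\ge1/e$.

First let $s=1$. For each bad vertex $v$, fix hyperedges $B_1,B_2\ni v$ and vertices $a_1\in(B_1\cap W)\setminus B_2$ and $a_2\in(B_2\cap W)\setminus B_1$. With probability at least $p^3/e^2$ we have $Y\cap(B_1\cup B_2)=\{v,a_1,a_2\}$. In this case $v$ has two neighbors from $Y\cap W$ in the outerplanar graph $G_2(Y)$. Taking expectations, the number of bad vertices is at most
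\begin{equation}\label{eq:outer}
\frac{2p|W|}{p^3/e^2}\le15m^2|W|.
\end{equation}

Now let $s=2$. For each bad vertex $v$, fix $B_1,B_2,B_3\ni v$ whose traces on $W$ are pairwise incomparable, and hence non-empty. There are two kinds of bad vertices.

If the three traces are pairwise disjoint, pick $a_j\in B_j\cap W$ for $j=1,2,3$. With probability at least $p^4/e^3$ we have $Y\cap(B_1\cup B_2\cup B_3)=\{v,a_1,a_2,a_3\}$, and then $v$ has three neighbors from $Y\cap W$ in the planar graph $G_2(Y)$. So there are at most $2e^3m^3|W|\le41m^3|W|$ vertices of this kind.

Otherwise two of the traces, say those of $B_1$ and $B_2$, share a vertex $b\in W$. Let $W_b$ be the set of neighbors of $b$ in $G[W]$. The sets $B_j\cap W_b=(B_j\cap W)\setminus\{b\}$, $j=1,2$, are incomparable. The hyperedges containing $b$ form an $m$-uniform hypergraph of type~$1$. Applying~\eqref{eq:outer} to this hypergraph and to $W_b$, we see that a given $b$ arises from at most $15m^2|W_b|$ vertices $v$. By Lemma~\ref{lem:sparse}, $\sum_{b\in W}|W_b|\le18m|W|$. So there are at most $270m^3|W|$ vertices of the second kind.
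\end{proof}

\subsection{Ordering the vertices}

Put $\Delta=10^5m^4$ and $D=\Delta+1$. Given an ordering $v_1,\dots,v_n$ of $V$, define
\[
V_i=\{v_i,\dots,v_n\},\qquad
W_i=\{v\in V_i:\deg_{G[V_i]}(v)>\Delta\},\qquad
L_i=V_i\setminus W_i ,
\]
and set $V_{n+1}=\emptyset$ and $W_0=V$. We think of $v_i$ as being deleted at time $i$. The vertices of $W_i$ are \emph{heavy} at time $i$ and those of $L_i$ are \emph{light}. Degrees only decrease with time, so $W_0\supseteq W_1\supseteq W_2\supseteq\cdots$, and a light vertex stays light until it is deleted.

For vertices $x,y\in L_i$ that are adjacent in $G$, let
\[
d_i(x,y)=\min\{|B\cap L_i| : x,y\in B\in E\}.
\]
The \emph{weight} $w_i(x)$ of $x\in L_i$ is the sum of $1/d_i(x,y)$ over all neighbors $y$ of $x$ in $G[L_i]$.

\begin{lemma}\label{lem:order}
There is an ordering such that, for every $i$, the vertex $v_i$ belongs to $L_i$, is not bad for $W_i$, and satisfies $w_i(v_i)\le150\log m$.
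\end{lemma}

\begin{proof}
Suppose that $v_1,\dots,v_{i-1}$ have been chosen. They determine $V_i$, $W_i$, $L_i$ and the weights $w_i$. By Lemma~\ref{lem:sparse} we have $|W_i|\le18m|V_i|/\Delta$. By Lemma~\ref{lem:bad}, at most $312m^3|W_i|<|V_i|/2$ vertices of $V_i$ are heavy or bad for $W_i$.

Let $1\le j\le\lceil\log m\rceil$. The pairs with $2^{j-1}<d_i(x,y)\le2^j$ are edges of $G_{2^j}(L_i)$, so there are at most $9\cdot2^j|L_i|$ of them. Each adds at most $2^{1-j}$ to two weights. Hence the sum of all weights is at most $36\lceil\log m\rceil|L_i|\le72|V_i|\log m$, and fewer than $|V_i|/2$ vertices have weight above $150\log m$. So some vertex has all three properties, and we take it as $v_i$.
\end{proof}

Fix such an ordering. For $v=v_i$, let $\Out(v)$ be the set of neighbors of $v$ in $G[L_i]$, and write $d(v,u)=d_i(v,u)$ for $u\in\Out(v)$. Let $\In(u)=\{v:u\in\Out(v)\}$. Then for all $u$ and $v$,
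\begin{equation}\label{eq:out}
|\Out(v)|\le\Delta,\qquad |\In(u)|\le\Delta,\qquad
\sum_{z\in\Out(v)}\frac1{d(v,z)}\le150\log m .
\end{equation}
For the middle inequality, let $i$ be the first time at which $u$ is light. Every vertex of $\In(u)$ is deleted at time $i$ or later, so it is one of the at most $\Delta$ neighbors of $u$ in $G[V_i]$.

\subsection{Cutting the hyperedges into pieces}

A non-empty set $Z\subseteq V$ \emph{guards} a set $X\subseteq V$ if $z\in\Out(v)$ and $d(v,z)\le6|Z|$ for all $v\in X$ and $z\in Z$.

\begin{lemma}\label{lem:pieces}
In every hyperedge $B$ one can choose disjoint non-empty subsets $X_1,\dots,X_h$, called the \emph{pieces} of $B$, so that the following hold.
\begin{enumerate}
\item[(i)] $|X_1|+\dots+|X_h|\ge m/36$.
\item[(ii)] If $j<j'$ and $v_i\in X_j$, then $X_{j'}\subseteq W_i$.
\item[(iii)] Every piece with at least two vertices is guarded by some set.
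\item[(iv)] Over all hyperedges, each vertex lies in at most $D^8$ distinct pieces.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B=\{x_1,\dots,x_m\}$, where $x_a=v_{i_a}$ and $i_1<\dots<i_m$. Let $T_a=B\cap L_{i_a}$ and $t_a=|T_a|$. Since $x_a\in T_a\subseteq\{x_a,\dots,x_m\}$, the set
\[
R_a=\{x_b: a\le b<a+\lceil t_a/2\rceil\}
\]
has exactly $\lceil t_a/2\rceil\ge1$ elements. Call the index $a$ \emph{stable} if $t_b\le2t_a$ for all $x_b\in R_a$.

We scan the indices, starting from $a=1$ and stopping when $a>m$. If $a$ is stable, we declare $R_a$ to be a \emph{run} and continue from $a+|R_a|$. Otherwise we jump to an index $b$ with $x_b\in R_a$ and $t_b>2t_a$, skipping $b-a\le t_a/2$ vertices. Every sequence of consecutive jumps ends at a stable index $a$. Since each jump more than doubles the value of $t$, the sequence skips at most $t_a/4+t_a/8+\dots\le|R_a|$ vertices. Thus the runs are disjoint and contain at least $m/2$ vertices in total.

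Consider a run $R_a$ with at least two vertices, so that $t_a\ge3$. The set $Z=T_a\setminus R_a$ has at least $\lfloor t_a/2\rfloor\ge t_a/3$ elements. They are light at time $i_a$ and are deleted after all the vertices of $R_a$. Hence for $x_b\in R_a$ and $z\in Z$ we have $z\in T_b\setminus\{x_b\}\subseteq\Out(x_b)$ and $d(x_b,z)\le t_b\le2t_a\le6|Z|$. So $Z$ guards $R_a$. The pieces will be subsets of runs, and this gives~(iii).

For a run $R$ with last vertex $x_b$, put $K(R)=T_b$. By stability, $|K(R)|\le4|R|$. Go through the runs in order. We \emph{accept} a run if at least half of its vertices lie in none of the sets $K(R')$ of the previously accepted runs $R'$, and in that case these vertices form the next piece. Let $M$ be the total size of the accepted runs. Their sets $K(R')$ have total size at most $4M$ and cover more than half of each rejected run. So the rejected runs have total size at most $8M$. It follows that $9M\ge m/2$. The pieces have total size at least $M/2$, which proves~(i).

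Let $R'$ be an accepted run with last vertex $x_b$. A vertex of a later run belongs to $B\cap V_{i_b}$, so it is outside $K(R')$ exactly when it is in $W_{i_b}$. As $W_{i_b}\subseteq W_i$ for all $v_i\in R'$, we get~(ii). Since the sets $W_i$ are nested, this also shows that every piece has the form
\begin{equation}\label{eq:piece}
B\cap W_\alpha\cap(V_\beta\setminus V_\gamma)
\end{equation}
for some indices $\alpha,\beta,\gamma$, with $\alpha=0$ for the first piece.

Finally, let $X$ be a piece of any hyperedge with $v\in X$ and $|X|\ge2$. By~(iii), $X\subseteq\In(z)$ for some $z\in\Out(v)$, and there are at most $\Delta$ choices for $z$. Given $z$, the piece is determined by the intersections of the four sets in~\eqref{eq:piece} with $\In(z)$. By~\eqref{eq:out} and Lemma~\ref{lem:sparse} there are at most $D^4$ possibilities for $B\cap\In(z)$. There are at most $D$ possibilities for each of the other three intersections, as these range over chains. Counting also the piece $\{v\}$, we get at most $\Delta D^7+1\le D^8$ pieces, proving~(iv).
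\end{proof}

From now on equal pieces of different hyperedges are regarded as the same piece.

\subsection{Partitioning the vertices}\label{sec:parts}

Next we split $V$ into small parts, so that each large piece has a sizable share in a single part. Set
\[
\ell=20\ln D=O(\log m),\qquad r=\lceil5400\,\ell\log m\rceil=O(\log^2m).
\]
We use two Chernoff bounds~\cite[Chapter~4]{MU}. If $N$ is a sum of independent indicator variables and has mean $\mu$, then $\Pr[N\ge x]\le2^{-x}$ for $x\ge6\mu$, and $\Pr[N\le\mu/2]\le e^{-\mu/8}$. We also use the Lov\'asz Local Lemma~\cite{EL} in the following form. Suppose that finitely many events are determined by independent random variables, that each has probability at most $p$, and that each shares a variable with at most $g$ of the events, itself included. If $4pg\le1$, then with positive probability none of the events occurs.

\begin{lemma}\label{lem:parts}
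The set $V$ can be partitioned into parts of size at most $\Delta$ so that every piece $X$ with $|X|\ge8\ell r$ has at least $|X|/(2r)$ vertices in one part.
\end{lemma}

\begin{proof}
For every vertex $v$ choose $\rho(v)\in[0,1]$ and $j(v)\in\{1,\dots,r\}$ uniformly, all choices being independent. A vertex $u\in\Out(v)$ is a \emph{candidate} of $v$ if $\rho(u)\le6\ell/d(v,u)$. The vertex $v$ \emph{follows} its $j(v)$th candidate in the order $v_1,\dots,v_n$, if it has that many candidates. The followers of a vertex $u$, if there are any, form a part. A vertex that follows nobody forms a part by itself. As the followers of $u$ lie in $\In(u)$, every part has size at most $\Delta$.

For a piece $X$ with $|X|\ge8\ell r$, let $A_X$ be the event that no vertex has at least $|X|/(2r)$ followers in $X$. Let $Z$ guard $X$. We bound $\Pr[A_X]$ in three steps.

First, except with probability at most $e^{-\ell}$, some $z\in Z$ has $\rho(z)\le\ell/|Z|$. Such a $z$ is a candidate of every $v\in X$, because $d(v,z)\le6|Z|$.

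Second, by~\eqref{eq:out} the expected number of candidates of a vertex is at most $900\,\ell\log m\le r/6$. So, except with probability at most $m2^{-r}\le me^{-\ell}$, every $v\in X$ has at most $r$ candidates.

Third, fix values of $\rho$ for which both of these hold, and fix $z$ as above. The vertices of $X$ now follow $z$ independently, each with probability $1/r$. The expected number of followers of $z$ in $X$ is $|X|/r\ge8\ell$. So there are fewer than $|X|/(2r)$ of them with probability at most $e^{-\ell}$.

Altogether $\Pr[A_X]\le(m+2)e^{-\ell}\le D^{-19}$. The event $A_X$ is determined by the variables $j(v)$ and $\rho(u)$ with $v\in X$ and $u\in\Out(v)$. If $A_{X'}$ shares a variable with it, then $X'$ meets $X$ or one of the sets $\In(u)$ for these $u$. These sets contain at most $m(1+\Delta^2)\le D^3$ vertices in total, so by Lemma~\ref{lem:pieces}(iv) there are at most $D^{11}$ such pieces $X'$. By the Local Lemma, there is an outcome in which no event $A_X$ occurs.
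\end{proof}

\subsection{The coloring}\label{sec:coloring}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Since $\ell r=O(\log^3m)$, the assumption $m\ge Ck\log^3k$, for a large enough absolute constant $C$, implies
\begin{equation}\label{eq:m}
m\ge288\,\ell rk .
\end{equation}
Fix a partition as in Lemma~\ref{lem:parts}. Give each piece $X$ the \emph{quota}
\[
q_X=\min\left\{k,\left\lceil\frac{|X|}{8\ell r}\right\rceil\right\}.
\]
We construct a coloring from the lists with the following two properties.
\begin{enumerate}
\item[(A)] If $v_i\in B\in E$ and $B\cap W_i$ has at most $k-1$ colors, then the color of $v_i$ does not appear on $B\cap W_i$.
\item[(B)] Every piece $X$ has at least $q_X$ colors.
\end{enumerate}

Let us first see that this is enough. Suppose that a hyperedge $B$ has at most $k-1$ colors. By~(A) and Lemma~\ref{lem:pieces}(ii), no color appears on two different pieces of $B$. By~(B), each piece $X$ of $B$ has $q_X<k$, and therefore has at least $|X|/(8\ell r)$ colors. By Lemma~\ref{lem:pieces}(i) and~\eqref{eq:m}, $B$ has at least $m/(288\,\ell r)\ge k$ colors, a contradiction.

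Property~(B) is automatic if $q_X=1$. If $q_X\ge2$, then $|X|>8\ell r$ and $q_X\le|X|/(4\ell r)$. By Lemma~\ref{lem:parts} we can then fix a subset $X^*\subseteq X$ that lies in a single part and has $|X^*|\ge\ell q_X$. Given a partial coloring, let $c_X$ be the number of distinct colors on $X^*$, and let $u_X$ be the number of uncolored vertices of $X^*$. The \emph{potential} of a part $P$ is
\[
\Phi(P)=\sum_{X:\ q_X\ge2,\ X^*\subseteq P}\max\{q_X-c_X,0\}\left(1-\frac1{q_X}\right)^{u_X}.
\]
This sum has at most $\Delta D^8\le D^9$ terms, and $k\le m\le D$. So when no vertex is colored, $\Phi(P)\le D^9ke^{-\ell}\le D^{-10}<1$.

We color the vertices in the order $v_n,v_{n-1},\dots,v_1$. When we reach $v_i$, all of $W_i$ is already colored, since $W_i\subseteq V_{i+1}$. By Lemma~\ref{lem:order}, $\T(v_i,W_i)$ is a union of at most $s$ chains. In each chain take the largest member that has at most $k-1$ colors, if there is one, and forbid its colors for $v_i$. Every member of the chain with at most $k-1$ colors is contained in this one, so any color that is not forbidden satisfies~(A). At most $s(k-1)$ colors are forbidden, so we can select $k$ allowed colors from the list of $v_i$.

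The color of $v_i$ affects only the potential of the part $P$ containing $v_i$. We claim that one of the $k$ selected colors does not increase $\Phi(P)$. Pick one of them uniformly at random, and consider a term of $\Phi(P)$ with $v_i\in X^*$. If $c_X\ge q_X$, then the term remains zero. Otherwise the color is new for $X^*$ with probability at least
\[
1-\frac{c_X}{k}\ge\frac{q_X-c_X}{q_X}.
\]
So the expected new value of $q_X-c_X$ is at most $(q_X-c_X)(1-1/q_X)$. As $u_X$ decreases by one, the term does not increase in expectation. This proves the claim, and we give $v_i$ such a color.

At the end all potentials are still less than $1$. Now $u_X=0$ for every $X$, so each term is a non-negative integer, and therefore it is zero. Thus $c_X\ge q_X$, which gives~(B).
\end{proof}

\section{Properties of pseudo-disks}\label{sec:psdisks}

\begin{defi}\label{def:psdisk}
A family of compact planar regions, each bounded by a Jordan curve, is a family of \emph{pseudo-disks} if any two of the boundary curves are disjoint, or meet in a single point where they touch, or meet in exactly two points where they cross.
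\end{defi}

We rely on three known results.

\begin{lemma}[\cite{BPR}; see also~\cite{KPdel}]\label{lem:planar}
For every family of pseudo-disks $\F$ and every finite point set $U$, the hyperedges of size two of $H(U,\F)$ form a planar graph.
\end{lemma}

\begin{lemma}[\cite{Pinchasi}; see also~\cite{AKP}]\label{lem:shrink}
Let $\F$ be a finite family of pseudo-disks, $S$ a finite point set, $F\in\F$ and $q\in F\cap S$. For every integer $t$ with $2\le t\le|F\cap S|$ there is a region $F'\subseteq F$ that contains $q$ and exactly $t$ points of $S$, and for which $\F\cup\{F'\}$ is again a family of pseudo-disks.
\end{lemma}

A hypergraph is \emph{$ABAB$-free} if its vertices can be ordered so that no hyperedges $A,B$ and vertices $a<b<a'<b'$ satisfy $a,a'\in A\setminus B$ and $b,b'\in B\setminus A$.

\begin{thm}[\cite{AKP}]\label{thm:equiv}
The hypergraphs defined by stabbed pseudo-disks are exactly the $ABAB$-free hypergraphs.
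\end{thm}

In particular, Theorem~\ref{thm:main}(a) is a statement about all $ABAB$-free hypergraphs.

\begin{proposition}\label{prop:type}
If $\F$ is a family of pseudo-disks and $S$ is a finite point set, then $H(S,\F)$ is of type~$2$. If $\F$ is stabbed, then $H(S,\F)$ is of type~$1$.
\end{proposition}

\begin{proof}
For a stabbed family we argue as in~\cite{AKP}. Let $U\subseteq S$. Place its points on a line in the order given by Theorem~\ref{thm:equiv}, and draw the edges of its Delaunay-graph as semicircles above the line. Two crossing edges would be traces $A\cap U=\{a,a'\}$ and $B\cap U=\{b,b'\}$ with $a<b<a'<b'$, which is excluded. So the Delaunay-graph is outerplanar.

For an arbitrary family, all Delaunay-graphs are planar by Lemma~\ref{lem:planar}. The pseudo-disks containing a given point $b\in S$ are stabbed, so they define a hypergraph of type~$1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

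\subsection{The upper bounds}

Let $C$ be the constant of Theorem~\ref{thm:abstract} and let $m=\lceil Ck\log^3k\rceil$. Keeping one pseudo-disk for each hyperedge of size at least $m$, we may assume that $\F$ is finite and that each of its members contains at least $m$ points of $S$. Apply Lemma~\ref{lem:shrink} to the members of $\F$ one after the other, each time adding the new region to the family. The new regions form a family of pseudo-disks $\F'$ such that $H(S,\F')$ is $m$-uniform and every member of $\F$ contains a member of $\F'$.

If $\F$ is stabbed by a point $o$, we apply the lemma to the point set $S\cup\{o\}$ with $q=o$, taking $t=m$ if $o\in S$ and $t=m+1$ otherwise. Then $\F'$ is stabbed as well.

By Proposition~\ref{prop:type}, we can apply Theorem~\ref{thm:abstract} to $H(S,\F')$, with $s=1$ in the stabbed case and with $s=2$ in general. The required list sizes are $2k-1$ and $3k-2$. In the resulting coloring every member of $\F'$, and hence every member of $\F$, contains $k$ colors. \qed

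\subsection{The lower bounds}

\begin{thm}[\cite{DP}]\label{thm:DP}
For every $m$ there is an $m$-uniform hypergraph defined by disks that has no proper $3$-coloring, and there is an $m$-uniform hypergraph defined by stabbed disks that has no proper $2$-coloring.
\end{thm}

Let $m$ be arbitrary, and color the first of these hypergraphs with $3k-3$ colors. Split the colors into three groups of size $k-1$. The groups define a $3$-coloring, which is not proper. So some disk contains $m$ points whose colors all belong to one group, and this disk has at most $k-1$ colors. The same argument with two groups, applied to the second hypergraph, shows that $2k-2$ colors are not enough for stabbed disks. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Conclusions}\label{sec:conclusions}

We have determined how many colors are needed to guarantee $k$ colors in every large disk, pseudo-disk, or stabbed pseudo-disk. The thresholds $m(\F_\odot,2k-1,k)$ and $m(\F_{\mathrm{pd}},3k-2,k)$ lie between $k$ and $O(k\log^3k)$, and it would be interesting to know whether they are linear.

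For $k=2$ both thresholds equal $k$, but this does not persist. Take the vertices $1,\dots,6$, the six cyclically consecutive triples, and the triples $\{1,4,5\}$, $\{2,3,5\}$, $\{1,3,6\}$. This hypergraph is $ABAB$-free in the natural order, and any two vertices lie in a common triple. Six colors are therefore needed to give every triple three colors, so $m(\F_\odot,5,3)>3$.

Finally, one can color the pseudo-disks and ask that every point covered many times see $k$ colors. Our proof does not carry over directly, since it relies on shrinking the hyperedges to a common size. For stabbed pseudo-disks the number of colors needed for $k=2$ is three or four~\cite{KPdual}, and to our knowledge even this case is open.

\begin{thebibliography}{99}

\bibitem{AKP} E.~Ackerman, B.~Keszegh and D.~P\'alv\"olgyi. Coloring hypergraphs defined by stabbed pseudo-disks and $ABAB$-free hypergraphs. \emph{SIAM J. Discrete Math.} 34(4):2250--2269, 2020.

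\bibitem{ACCLS} G.~Aloupis, J.~Cardinal, S.~Collette, S.~Langerman and S.~Smorodinsky. Coloring geometric range spaces. \emph{Discrete Comput. Geom.} 41:348--362, 2009.

\bibitem{BPR} S.~Buzaglo, R.~Pinchasi and G.~Rote. Topological hypergraphs. In \emph{Thirty Essays on Geometric Graph Theory}, Springer, 2013.

\bibitem{CKR} G.~Calinescu, H.~Karloff and Y.~Rabani. Approximation algorithms for the $0$-extension problem. \emph{SIAM J. Comput.} 34(2):358--372, 2005.

\bibitem{CK} J.~Cardinal and M.~Korman. Coloring planar homothets and three-dimensional hypergraphs. arXiv:1101.0565.

\bibitem{CS} K.~L.~Clarkson and P.~W.~Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4:387--421, 1989.

\bibitem{survey} G.~Dam\'asdi, B.~Keszegh, J.~Pach, D.~P\'alv\"olgyi and G.~T\'oth. Coloring geometric hypergraphs: a survey. arXiv:2512.09509.

\bibitem{DP} G.~Dam\'asdi and D.~P\'alv\"olgyi. Realizing an $m$-uniform four-chromatic hypergraph with disks. \emph{Combinatorica} 42:1027--1048, 2022.

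\bibitem{EKKOS} K.~Edwards, D.~Y.~Kang, J.~Kim, S.~Oum and P.~Seymour. A relative of Hadwiger's conjecture. \emph{SIAM J. Discrete Math.} 29(4):2385--2388, 2015.

\bibitem{EL} P.~Erd\H os and L.~Lov\'asz. Problems and results on $3$-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}, North-Holland, 609--627, 1975.

\bibitem{ES} P.~Erd\H os and J.~L.~Selfridge. On a combinatorial game. \emph{J. Combin. Theory Ser. A} 14:298--301, 1973.

\bibitem{JKSY} B.~Jartoux, C.~Keller, S.~Smorodinsky and Y.~Yuditsky. Conflict-free colouring of subsets. arXiv:2207.01041.

\bibitem{KPdel} B.~Keszegh and D.~P\'alv\"olgyi. Aligned plane drawings of the generalized Delaunay-graphs for pseudo-disks. arXiv:1806.04217.

\bibitem{KPdual} B.~Keszegh and D.~P\'alv\"olgyi. On dual-$ABAB$-free and related hypergraphs. arXiv:2406.13321.

\bibitem{MU} M.~Mitzenmacher and E.~Upfal. \emph{Probability and Computing}. Cambridge University Press, 2005.

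\bibitem{OOW} P.~Ossona de Mendez, S.~Oum and D.~R.~Wood. Defective colouring of graphs excluding a subgraph or minor. \emph{Combinatorica} 39:377--410, 2019.

\bibitem{Pinchasi} R.~Pinchasi. A finite family of pseudodiscs must include a ``small'' pseudodisc. \emph{SIAM J. Discrete Math.} 28(4):1930--1934, 2014.

\bibitem{Smo} S.~Smorodinsky. Improved bounds on polychromatic colorings of $t$-tuples. arXiv:2611.37720.

\bibitem{SY} S.~Smorodinsky and Y.~Yuditsky. Polychromatic coloring for half-planes. \emph{J. Combin. Theory Ser. A} 119:146--154, 2012.

\end{thebibliography}

\end{document}
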